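# Signed $p$-adic $L$-functions for $\mathrm{GL}_{2n}$ over totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a regular algebraic cuspidal representation of $\mathrm{GL}_{2n}$ of symplectic type over a totally real field, unramified above $p$. We factor the vector of all its small-slope cyclotomic $p$-adic $L$-functions through a tensor product of $2\times2$ logarithm matrices, for every prime $p$ and every weight. The growth of the resulting signed functions is controlled by one gap between the Newton and Hodge polygons at each prime above $p$. When these gaps vanish, the signed functions are bounded. This strengthens a theorem of Lei and Ray over $\mathbb Q$, and answers their question about totally real fields when $p$ splits completely.

## 1. Introduction

### 1.1 Setting

Let $F$ be totally real and let $p$ be any prime. Put $\mathbf p=p$ for $p$ odd and $\mathbf p=4$ for $p=2$. Fix $\mathbb C\cong\overline{\mathbb Q}_p$, with $v(p)=1$. Let $E/\mathbb Q_p$ be a finite extension, enlarged when needed. Write $\mathcal H_r(\mathbb Z_p^\times)$ for the $E$-valued distributions of order $r$. Thus $\mathcal H_0(\mathbb Z_p^\times)=\mathcal O_E[[\mathbb Z_p^\times]][1/p]$.

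We follow the conventions of Barrera, Dimitrov and Williams [BDW]. Let $\pi$ be a cuspidal representation of $\mathrm{GL}_{2n}(\mathbb A_F)$ with an $(\eta,\psi)$-Shalika model, unramified at all $\mathfrak p\mid p$. Assume it is cohomological with coefficients $V^\vee$, where $V$ has highest weight $\mu=(\mu_{\sigma,i})$ and $\mu_{\sigma,i}+\mu_{\sigma,2n+1-i}=w$. Put
$$C_\sigma=\{j\in\mathbb Z:-\mu_{\sigma,n}\le j\le-\mu_{\sigma,n+1}\},\qquad k_\sigma=\#C_\sigma,\qquad k_{\mathfrak p}=\min_{\sigma\in\Sigma_{\mathfrak p}}k_\sigma,$$
where $\Sigma_{\mathfrak p}$ is the set of embeddings inducing $\mathfrak p$. Call $j$ *critical* if it lies in every $C_\sigma$.

Let $J_{\mathfrak p}$ be the parahoric subgroup of type $(n,n)$. Let $t_{\mathfrak p}=\mathrm{diag}(\varpi_{\mathfrak p}1_n,1_n)$ and $U_{\mathfrak p}=[J_{\mathfrak p}t_{\mathfrak p}J_{\mathfrak p}]$. A *refinement* at $\mathfrak p$ is a number $\lambda=\mu(t_{\mathfrak p})u_\lambda$, where $u_\lambda$ is an eigenvalue of $U_{\mathfrak p}$ on $\pi_{\mathfrak p}^{J_{\mathfrak p}}$. Its slope is $r(\lambda)=e_{\mathfrak p}v(\lambda)$. We call it *small* if $r(\lambda)<k_{\mathfrak p}$, which is the non-critical slope condition of [BDW]. Our only standing hypothesis is:

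**(H)** At each $\mathfrak p\mid p$ there is a small refinement whose eigenvalue is simple.

By Lemma 2.1, each $\mathfrak p$ then has either one small refinement $\alpha_{\mathfrak p}$ or two, $\alpha_{\mathfrak p}$ and $\beta_{\mathfrak p}$. Let $S$ be the set of primes with two, and let $d=\#S$. For $\mathfrak p\in S$ we have $F_{\mathfrak p}=\mathbb Q_p$, and we write $C_{\mathfrak p}$ for the corresponding $C_\sigma$.

To each of the $2^d$ tuples $\lambda=(\lambda_{\mathfrak p})$ of small refinements, [BDW, Theorem A] attaches a $p$-adic $L$-function. Let $L_\lambda$ be its push-forward to $\mathbb Z_p^\times$ along the cyclotomic character. It has order $\sum_{\mathfrak p}r(\lambda_{\mathfrak p})$. Suppose $j$ is critical and $\chi_0$ is a finite order character of $\mathbb Z_p^\times$ whose Hecke character over $F$ has conductor $\prod\mathfrak p^{m_{\mathfrak p}}$, with all $m_{\mathfrak p}\ge1$. Then
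$$L_\lambda(x^j\chi_0)=c(j,\chi_0)\prod_{\mathfrak p}\lambda_{\mathfrak p}^{-m_{\mathfrak p}}\cdot L(j+\tfrac12,\pi\otimes\chi_0),\tag{1}$$
with $c(j,\chi_0)\ne0$ independent of $\lambda$. The normalisations are recalled in §4.4.

Let $g_{\mathfrak p}(i)\ge0$ be the height of the Newton polygon above the Hodge polygon at abscissa $i$ (see §2). Put
$$\delta=\sum_{\mathfrak p\in S}g_{\mathfrak p}(n-1)+\sum_{\mathfrak p\notin S}g_{\mathfrak p}(n).$$

### 1.2 Previous results

For elliptic modular forms, bounded signed $p$-adic $L$-functions are due to Pollack [Po], Sprung [Spr] and Lei–Loeffler–Zerbes [LLZ]. Gajek-Leonard and Lei [GL] recently gave an explicit construction in weight at most $p+1$. Two-variable versions over imaginary quadratic fields appear in [Lo, Le, De]. Park and Shahabi [PS] considered Hilbert modular forms under an analogue of the condition $a_p=0$.

For general $n$, the best results I know of concern $F=\mathbb Q$.

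* Rockwood [Ro] showed that there are at most two small refinements. If there are two and $\alpha=-\beta$, he constructed plus and minus functions of order $\delta$.
* Lei and Ray [LR] constructed two bounded functions, at least one of them non-zero, without assuming $\alpha=-\beta$. They require $p$ odd, the Fontaine–Laffaille condition $1<k_p<p$, and $g_p(1)=\dots=g_p(n-1)=0$. They also impose general position and non-triviality conditions on the local Galois representation.

Lei and Ray ask how far their slope hypotheses can be relaxed, and whether there is a $2^d\times2^d$ decomposition over totally real fields.

### 1.3 New results

For $\mathfrak p\in S$, §3 defines a $2\times2$ *logarithm matrix* $M_{\mathfrak p}$. It depends only on $C_{\mathfrak p}$ and $\alpha_{\mathfrak p}/\beta_{\mathfrak p}$, up to a bounded change of basis.

**Theorem A.** *Assume (H). There are unique $L^\bullet\in\mathcal H_\delta(\mathbb Z_p^\times)$, indexed by $\bullet\in\{\sharp,\flat\}^S$, such that*
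$$(L_\lambda)_\lambda=\Big(\bigotimes_{\mathfrak p\in S}M_{\mathfrak p}\Big)(L^\bullet)_\bullet .$$
*If all $k_\sigma\ge2$, then after multiplying each $M_{\mathfrak p}$ on the right by a generic constant matrix, every $L^\bullet$ is non-zero on every component of the character space.*

**Corollary B.** *Suppose that each $\mathfrak p\mid p$ satisfies one of the following:*

* *$g_{\mathfrak p}(n)=0$;*
* *$F_{\mathfrak p}=\mathbb Q_p$, $g_{\mathfrak p}(n-1)=0$, and the two middle Satake parameters are distinct.*

*Then (H) holds, and all $2^d$ functions $L^\bullet$ are bounded measures.*

Over $\mathbb Q$, this removes the conditions of [LR] on $p$, on the weight and on the Galois representation. It also replaces their $n-1$ slope equalities by one. When $p$ splits completely in $F$, it gives the $2^d\times2^d$ decomposition they ask for. For Hilbert modular forms, the condition $g_{\mathfrak p}(n-1)=0$ is automatic.

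**Corollary C.** *In Corollary B, suppose also that $\alpha_{\mathfrak p}=-\beta_{\mathfrak p}$ for all $\mathfrak p\in S$ and that all $k_\sigma\ge2$. Then for every critical $j$, including the central one if it exists, $L(j+\frac12,\pi\otimes\chi_0)\ne0$ for all but finitely many Dirichlet characters $\chi_0$ of $p$-power conductor.*

This was known for $S=\emptyset$ [DJR] and for $F=\mathbb Q$ [Ro].

The difficulty for $F\ne\mathbb Q$ is that the $d$ determinants $\det M_{\mathfrak p}$ have common zeros. We therefore need combinations of the $L_\lambda$ to vanish to order $d$, whereas (1) gives only order one. The main new ingredient is the following theorem.

**Theorem D.** *Assume (H). Let $S'\subset S$ and $j\in\bigcap_{\mathfrak p\in S'}C_{\mathfrak p}$, and let $\chi_0$ have conductor $p^m>\mathbf p$. Fix $\lambda_{\mathfrak p}$ for $\mathfrak p\notin S'$. Put $\mathrm{sgn}(\alpha_{\mathfrak p})=1$ and $\mathrm{sgn}(\beta_{\mathfrak p})=-1$. Then*
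$$\sum_{(\lambda_{\mathfrak p})_{\mathfrak p\in S'}}\Big(\prod_{\mathfrak p\in S'}\mathrm{sgn}(\lambda_{\mathfrak p})\lambda_{\mathfrak p}^m\Big)L_\lambda$$
*vanishes to order at least $\#S'$ at $x^j\chi_0$.*

For $F=\mathbb Q$ this follows from (1), so §§4–6 are not needed in that case. The use of $S$-arithmetic homology in the general proof follows ideas of Spieß [Spi], Gehrmann [Ge] and Tarrach [Ta]. The gluing of two analytic inductions is modelled on the $\mathrm{GL}_2(\mathbb Q_p)$ construction of Berger and Breuil [BB].

I do not obtain bounded functions when $\delta>0$; see Remark 3.3. I make no claim about Selmer groups.

## 2. Small refinements

Fix $\mathfrak p$ and put $v_{\mathfrak p}=e_{\mathfrak p}v$. Being generic and unramified, $\pi_{\mathfrak p}$ is an irreducible normalised induction $s_1\times\dots\times s_{2n}$, with the factors taken in any order. We identify unramified characters with their values at $\varpi_{\mathfrak p}$. The Shalika model lets us number them so that
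$$s_is_{2n+1-i}=\eta(\varpi_{\mathfrak p}),\qquad v(s_1)\le\dots\le v(s_{2n}).$$
Put
$$a_i=N\mathfrak p^{(2n-1)/2}s_i,\qquad h_i=\sum_{\sigma\in\Sigma_{\mathfrak p}}(i-1-\mu_{\sigma,i}),\qquad g_{\mathfrak p}(i)=\sum_{l\le i}(v_{\mathfrak p}(a_l)-h_l).$$
Then $g_{\mathfrak p}(i)\ge0$ by [Hi, §8]. Also $v_{\mathfrak p}(a_ia_{2n+1-i})=h_n+h_{n+1}$ and $h_{n+1}-h_n=\sum_{\sigma\in\Sigma_{\mathfrak p}}k_\sigma$.

The eigenvalues of $U_{\mathfrak p}$ are $N\mathfrak p^{n^2/2}\prod_{i\in I}s_i$, for subsets $I$ of size $n$. The corresponding slope is $\sum_{i\in I}v_{\mathfrak p}(a_i)-\sum_{i\le n}h_i$. Let $\alpha$ correspond to $\{1,\dots,n\}$ and $\beta$ to $\{1,\dots,n-1,n+1\}$.

**Lemma 2.1** (cf. [Ro] for $F=\mathbb Q$). *No other subset gives a small refinement. Under (H), $\alpha$ is small and every small refinement is simple. If $\beta$ is also small, then $F_{\mathfrak p}=\mathbb Q_p$ and $s_n\notin\{s_1,\dots,s_{n-1}\}$.*

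*Proof.* There are other subsets only if $n\ge2$. A subset containing a pair $\{i,2n+1-i\}$ has slope at least $h_{n+1}-h_{n-1}>k_{\mathfrak p}$, because $g_{\mathfrak p}(n-2)\ge0$. Every other subset either contains such a pair or has slope at least that of $I_0=\{1,\dots,n-2,n,n+1\}$, which contains one. Since $r(\alpha)\le r(\beta)$, this proves the first two assertions.

Next,
$$r(\alpha)=g_{\mathfrak p}(n),\qquad r(\alpha)+r(\beta)=2g_{\mathfrak p}(n-1)+\sum_{\sigma\in\Sigma_{\mathfrak p}}k_\sigma.\tag{2}$$
If both refinements are small, this sum is less than $2k_{\mathfrak p}$, so $\#\Sigma_{\mathfrak p}=1$. For $n\ge2$, comparing the slopes of $\beta$ and $I_0$ gives $v(s_{n-1})<v(s_n)$. ∎

For $\mathfrak p\in S$, put $a_{\mathfrak p}=p^{-h_n}a_n$ and $b_{\mathfrak p}=p^{-h_n}a_{n+1}$. Their valuations are positive with sum $k_{\mathfrak p}$, and
$$a_{\mathfrak p}/b_{\mathfrak p}=\alpha/\beta,\qquad r(\alpha)=g_{\mathfrak p}(n-1)+v(a_{\mathfrak p}),\qquad r(\beta)=g_{\mathfrak p}(n-1)+v(b_{\mathfrak p}).\tag{3}$$

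## 3. Logarithm matrices in every weight

The character space of $\mathbb Z_p^\times$ is a finite union of open unit discs. Each has the coordinate $T=\chi(\gamma)-1$, where $\gamma=1+\mathbf p$. We work on one disc, with ring of analytic functions $\mathcal H$.

Let $\|\cdot\|_m$ be the Gauss norm of radius $p^{-1/(p^{m-1}(p-1))}$; it is multiplicative. Distributions of order $r$ correspond to $\mathcal H_r=\{f:\|f\|_m=O(p^{rm})\}$ [Co, §II.3]. The ring $\mathcal H_0=\mathcal O_E[[T]][1/p]$ is a principal ideal domain.

Let $C$ be a set of $k\ge1$ consecutive integers. Let $a\ne b$ in $E$ have positive valuations with sum $k$. Let $\mathcal Z$ be the set of points $z=x^j\chi_0$ with $j\in C$ and $\chi_0$ of conductor $p^{m(z)}>\mathbf p$. Writing $\Psi_i$ for the $p^i$-th cyclotomic polynomial, put
$$\ell=\prod_{j\in C}\prod_{i\ge1}\frac{\Psi_i(\gamma^{-j}(1+T))}{p}.$$
This is a product of $k$ twists of $\log(1+T)/T$. So it has simple zeros exactly on $\mathcal Z$, and $\|\ell\|_m\asymp p^{km}$. Define
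$$\mathcal M=\{(f,g)\in\mathcal H_{v(a)}\times\mathcal H_{v(b)}: a^{m(z)}f(z)=b^{m(z)}g(z)\text{ for all }z\in\mathcal Z\}.$$
A *logarithm matrix* is a $2\times2$ matrix $M$ with columns in $\mathcal M$ and $\det M\in\ell\,\mathcal H_0^\times$.

**Proposition 3.1.** *The $\mathcal H_0$-module $\mathcal M$ is free of rank two, and every basis forms a logarithm matrix.*

*Proof. Step 1: an additive analogue.* Give $D=Ee_1\oplus Ee_2$ the Frobenius $\varphi=\mathrm{diag}(a^{-1},b^{-1})$ and the filtration with jumps $-k,0$ and $\mathrm{Fil}^0=E(e_1+e_2)$. It is weakly admissible, since $v(a),v(b)\le k$ and $v(ab)=k$. Its associated module on the open disc is
$$\mathcal N=\{(f,g)\in\mathcal H^2: a^mf\equiv b^mg\bmod\Psi_m(1+T)^k\text{ for all }m\ge1\}.$$
Here $\varphi(T)=(1+T)^p-1$, and $\mathcal N\subset\varphi^*\mathcal N$.

By the existence theorem for Wach modules, $\mathcal N$ descends, together with $\varphi$, to a finite free $\mathbb Z_p[[T]]$-module. See [Be], and [KR, §§2.2–2.4] for this formulation. Thus $\mathcal N$ has finitely many generators $y_i=(f_i,g_i)$ with
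$$y_i\in\sum_l\mathbb Z_p[[T]]\,\varphi(y_l).$$
Since $\|\varphi(f)\|_{m+1}=\|f\|_m$, we obtain $\max_i\|f_i\|_{m+1}\le|a|^{-1}\max_i\|f_i\|_m$. Hence $f_i\in\mathcal H_{v(a)}$, and likewise $g_i\in\mathcal H_{v(b)}$. As $\mathcal N\supset(\log(1+T)/T)^k\mathcal H^2$, two of the $y_i$ have independent values at $T=0$.

*Step 2: two independent elements of $\mathcal M$.* View $f_i,g_i$ as Amice transforms of distributions $D_f,D_g$ on $\mathbb Z_p$. The congruences say that $a^mD_f-b^mD_g$ kills $y^j\zeta^y$ for $0\le j<k$ and $\zeta$ of exact order $p^m$.

Push these distributions forward by $y\mapsto x=1+\mathbf py$. This preserves their orders, since $y\mapsto\log(1+\mathbf py)/\log\gamma$ is an analytic automorphism of the closed unit disc.

Suppose $\chi_0$ has order $p^m>1$ on $1+\mathbf p\mathbb Z_p$. Then $\chi_0(1+\mathbf py)$ is a function of $y\bmod p^m$ whose sums over cosets of $p^{m-1}\mathbb Z_p$ vanish. It is therefore a combination of the $\zeta^y$ with $\zeta$ of exact order $p^m$. So $a^mD_f-b^mD_g$ kills $x^j\chi_0(x)$ for $0\le j<k$.

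Now twist by a power of $x$, and rescale the two coordinates to account for $m(z)=m+v(\mathbf p)$. We obtain $x_1,x_2\in\mathcal M$. Their determinant is non-zero, because before twisting their total masses were independent.

*Step 3: freeness.* The determinant of two elements of $\mathcal M$ lies in $\mathcal H_k$ and vanishes on $\mathcal Z$. Hence it lies in $\ell\mathcal H_0$. The map $x\mapsto(\det(x,x_1),\det(x,x_2))/\ell$ embeds $\mathcal M$ in $\mathcal H_0^2$, so $\mathcal M$ is free of rank two.

*Step 4: the determinant.* Let $M$ be a basis matrix, with rows $M_1,M_2$. Suppose $\det M/\ell$ is not a unit. Then it has a zero $z$, with minimal polynomial $P$ over $E$.

If $z\notin\mathcal Z$, put $M'=M$. If $z\in\mathcal Z$, let $M'$ have the rows $M_1$ and $(a^{m(z)}M_1-b^{m(z)}M_2)/P$. In both cases $M'$ is analytic and singular at $z$. Choose $c\in E[T]^2$, non-zero modulo $P$, with $M'c\equiv0\bmod P$. Then $Mc/P$ is analytic and satisfies all the conditions defining $\mathcal M$. But $c/P\notin\mathcal H_0^2$, a contradiction. ∎

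For $\mathfrak p\in S$, let $\mathcal Z_{\mathfrak p}$, $\ell_{\mathfrak p}$ and $M_{\mathfrak p}$ be attached to $(a_{\mathfrak p},b_{\mathfrak p},C_{\mathfrak p})$. Put $\mathbf M=\bigotimes M_{\mathfrak p}$.

**Proposition 3.2.** *Let $\delta\ge0$. Multiplication by $\mathbf M$ is a bijection from $\mathcal H_\delta^{2^d}$ onto the set of families $(f_c)$, indexed by $c\in\prod_{\mathfrak p\in S}\{a_{\mathfrak p},b_{\mathfrak p}\}$, such that:*

1. *$f_c$ has order $\delta+\sum v(c_{\mathfrak p})$.*
2. *For every non-empty $S'\subset S$, every $z\in\bigcap_{\mathfrak p\in S'}\mathcal Z_{\mathfrak p}$ and every fixed $(c_{\mathfrak p})_{\mathfrak p\notin S'}$, the function*
$$\sum_{(c_{\mathfrak p})_{\mathfrak p\in S'}}\Big(\prod_{\mathfrak p\in S'}\mathrm{sgn}(c_{\mathfrak p})c_{\mathfrak p}^{m(z)}\Big)f_c$$
*vanishes to order at least $\#S'$ at $z$. Here $\mathrm{sgn}(a_{\mathfrak p})=1$ and $\mathrm{sgn}(b_{\mathfrak p})=-1$.*

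*Proof.* Let $(O,\mathfrak m)$ be the local ring at a point $z$. If $z\notin\mathcal Z_{\mathfrak p}$, then $M_{\mathfrak p}O^2=O^2$. If $z\in\mathcal Z_{\mathfrak p}$, use the coordinates $(f,\,a_{\mathfrak p}^{m(z)}f-b_{\mathfrak p}^{m(z)}g)$ on $O^2$. Then $M_{\mathfrak p}O^2\subset O\oplus\mathfrak m$, and equality holds because both have colength one.

Taking tensor products, $\mathbf MO^{2^d}$ is a direct sum of ideals $\mathfrak m^{\#S'}$ in these coordinates. So condition 2 says exactly that $\mathbf M^{-1}(f_c)$ has no poles.

By the adjugate formula, the first column of $M_{\mathfrak p}^{-1}$ has norm $O(p^{m(v(b_{\mathfrak p})-k_{\mathfrak p})})=O(p^{-mv(a_{\mathfrak p})})$. The second has norm $O(p^{-mv(b_{\mathfrak p})})$. Condition 1 therefore gives $\|\mathbf M^{-1}(f_c)\|_m=O(p^{\delta m})$. The converse follows from the growth of the rows of $M_{\mathfrak p}$. ∎

The case $d=1$, $\delta=0$ shows that logarithm matrices are unique up to $\mathrm{GL}_2(\mathcal H_0)$.

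**Remark 3.3.** For $\delta>0$, conditions 1 and 2 alone cannot give a decomposition into finitely many bounded functions through any fixed matrix. Indeed, $\mathcal H_\delta$ has infinite rank over $\mathcal H_0$. The series $\sum_ip^{-\lfloor ri\rfloor}T^{p^i}$, for $0<r\le\delta$, have norms $\asymp p^{rm}$ and so are linearly independent.

## 4. The $p$-adic $L$-functions as periods

Let $G=\mathrm{GL}_{2n}$. Let $H=\mathrm{GL}_n\times\mathrm{GL}_n$ be the block diagonal subgroup and $\bar Q$ the block lower triangular subgroup. Put $\mathbf n(X)=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$. In local statements we omit $\mathfrak p$, use the same letters for groups of $F_{\mathfrak p}$-points, and write $\mathcal O$ for the ring of integers.

### 4.1 Local coefficient modules

Let $W$ be the irreducible algebraic representation of $H$ of highest weight $(\mu_\sigma)_{\sigma\in\Sigma_{\mathfrak p}}$. We consider $W$-valued functions satisfying $f(\bar qx)=\bar qf(x)$, with $G$ acting by right translation. The algebraic ones form $V=V_{\mathfrak p}$.

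Put $\Omega_g=\bar QJg^{-1}$, so that $\Omega_1=\bar Q\,\mathbf n(M_n(\mathcal O))$. Let $A\supset V$ be the Banach space of functions on $\Omega_1$ for which $f(\mathbf n(Y))$ is a power series in the $\sigma(Y_{il})$ converging on the closed unit polydisc. Its Gauss norm, for an $H(\mathcal O)$-stable lattice in $W$, is $J$-invariant.

Write $\mathcal I$ for compact induction from $J$ to $G$. Then $\mathcal I(A)=\bigoplus_{g\in G/J}gA$, where $gA$ consists of functions on $\Omega_g$. Write $[g,f]$ for the element $f$ of this summand. The Hecke operator is given by restriction:
$$U[g,f]=\sum_{X\in M_n(\mathcal O/\varpi)}[g\,\mathbf n(X)t,f].$$
It commutes with $G$ and preserves $\mathcal I(V)$.

**Lemma 4.1.** *If $\lambda$ is small, then $U/u_\lambda$ has norm less than $1$ on $\mathcal I(A/V)$.*

*Proof.* In the coordinate $Y$, the components of $\mu(t)U$ are $f(Y)\mapsto f(\varpi Y-X)$. The space $V$ contains every $W$-valued polynomial of degree less than $k_{\mathfrak p}$. This is because the polynomials form the graded dual of a parabolic Verma module, whose kernel onto $V^\vee$ is generated in the degrees $k_\sigma$. So $\mu(t)U$ has norm at most $|\varpi|^{k_{\mathfrak p}}$ on $\mathcal I(A/V)$, and $|\varpi|^{k_{\mathfrak p}}<|\lambda|$. ∎

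### 4.2 Test vectors

Let $\Omega=\bar Q\,\mathbf n(-1)H$. It is the open set of matrices whose two top blocks $x_1,x_2$ are invertible. Put $\nu(x)=\det(-x_2)/\det(x_1)$.

By purity there is a non-zero $e\in W$, unique up to scalar, on which $\mathrm{diag}(g,g)$ acts by $N(\det g)^w$. Here $N$ is the norm to $\mathbb Q_p$. Define $f_0$ on $\Omega$ by
$$f_0(\bar q\,\mathbf n(-1)h)=N(\det h_2)^w\,\bar qe.$$

If $F_{\mathfrak p}=\mathbb Q_p$ and $j\in C_{\mathfrak p}$, then
$$f_j:=\nu^jf_0\in V.\tag{4}$$
Indeed, the branching law [GR, Proposition 6.3] gives a vector of $V$ on which $H$ acts by $\det_1^{-j}\det_2^{w+j}$. Up to scalar, $f_j$ is the only such function on the dense orbit $\Omega$.

Let $R$ be a finite-dimensional commutative $E$-algebra, and let $\chi:\mathbb Z_p^\times\to R^\times$ be a continuous character. Let $\varepsilon$ be the cyclotomic idele class character; on $F_{\mathfrak p}^\times$ it is $N(\cdot)|\cdot|$. Let $\hat\eta=\eta|\cdot|^{-w}\varepsilon^w$ be the $p$-adic avatar of $\eta$. Define a character of $H(F)\backslash H(\mathbb A_F)$ by
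$$\chi_H(h)=\chi\big(\varepsilon(\det h_1/\det h_2)\big)\,\hat\eta(\det h_2)^{-1}.$$
On any $G$-module tensored with $R$, put $h*y=\chi_H(h)\,hy$. Call $y$ *smooth* if an open subgroup of $H$ fixes it for this action.

The function $f_\chi=(\chi\circ\varepsilon\circ\nu)f_0$ is locally analytic on $\Omega$, and $h*f_\chi=\eta_{\mathfrak p}(\det h_2)^{-1}f_\chi$. Since $\eta_{\mathfrak p}$ is unramified, $[g,f_\chi]$ is smooth whenever $\Omega_g\subset\Omega$ and $f_\chi\in gA\otimes R$. For a sufficiently large $m'$, put
$$y_\lambda(\chi)=u_\lambda^{-m'}\sum_{X\in\mathrm{GL}_n(\mathcal O/\varpi^{m'})}[\mathbf n(X)t^{m'},f_\chi]\ \in\ \mathcal I(A)\otimes R.$$

### 4.3 Homology and cycles

Let $G_p$ and $H_p$ be the products of the local groups over $\mathfrak p\mid p$, and let $\mathcal O_p=\mathcal O_F\otimes\mathbb Z_p$. Globally, $J=\prod J_{\mathfrak p}$ and $A=\widehat\bigotimes A_{\mathfrak p}$. All compact open subgroups of $G_p$ or $H_p$ below contain the scalars $\mathcal O_p^\times$. These scalars act on all our modules as they do on $V$.

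Let $\mathfrak X=G(F\otimes\mathbb R)/K_\infty^\circ$, where $K_\infty$ is the centre times a maximal compact subgroup. Let $\bar{\mathfrak X}$ be its Borel–Serre bordification. Take the tame level $K^p$ so small that:

* its image in $\mathrm{PGL}_{2n}$ is neat;
* $\hat\eta\circ\det_2$ is trivial on $K^p\cap H$;
* $Z_0=F^\times\cap K^p\mathcal O_p^\times$ consists of totally positive units.

Shrinking $K^p$ only multiplies all the $L_\lambda$ by a common constant. The group $Z_0$ acts trivially on our modules.

Let $C_\bullet$ be the complex of smooth singular chains of the pair $(\bar{\mathfrak X},\partial\bar{\mathfrak X})\times G(\mathbb A_{F,f}^p)/K^p$. For a $G_p$-module $\mathcal A$, or a bounded complex of such modules, put
$$\mathbf H_i(\mathcal A)=H_i\big(C_\bullet\otimes^{\mathbf L}_{\mathbb Z[G(F)/Z_0]}\mathcal A\big).$$
Let $\mathcal Y(K_p)$ be the locally symmetric space of level $K^pK_p$. Neatness and Shapiro's lemma give
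$$\mathbf H_i(\text{c-Ind}_{K_p}^{G_p}B)=H_i^{\mathrm{BM}}(\mathcal Y(K_p),B).\tag{5}$$
A finite triangulation computes the right side by a finite complex whose terms are finite sums of copies of $B$.

Put $q=[F:\mathbb Q](n^2+n-1)$. For a compact open $K_H\subset H_p$, let
$$\mathcal Y_H(K_H)=H(F)\backslash H(\mathbb A_F)/(K^p\cap H)K_H(K_\infty\cap H)^\circ.$$
This is an oriented $q$-manifold. For $K_p\supset K_H$, its map to $\mathcal Y(K_p)$ is proper [DJR, §2].

Let $y\in\mathcal A\otimes R$ be fixed by $K_H$ for the $*$-action. Then $h\mapsto\chi_H(h)y$ is a flat section of the local system $\mathcal A\otimes R$ on $\mathcal Y_H(K_H)$. Multiply the fundamental class by this section and push it to $\mathcal Y(K_p)$. Then apply (5) and the natural map $\text{c-Ind}_{K_p}^{G_p}\mathcal A\to\mathcal A$. Finally multiply by $\mathrm{vol}(K_H)$, where $\mathrm{vol}\,H(\mathcal O_p)=1$. This defines
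$$\mathrm{cyc}_\chi(y)\in\mathbf H_q(\mathcal A)\otimes R.$$

The class does not depend on $K_p$. It does not depend on $K_H$ either, since passing to a subgroup of index $i$ gives a covering of degree $i$. It is $R$-linear in the smooth vector $y$ and functorial in $\mathcal A$.

Right translation by $h\in H_p$ identifies $\mathcal Y_H(hK_Hh^{-1})$ with $\mathcal Y_H(K_H)$. It preserves orientations and carries the section of $h*y$ to that of $y$. As $H_p$ is unimodular,
$$\mathrm{cyc}_\chi(h*y)=\mathrm{cyc}_\chi(y)\qquad(h\in H_p).\tag{6}$$

### 4.4 The construction of [BDW]

Let $\lambda$ be a small local refinement with subset $I$. Write $\pi_{\mathfrak p}\cong\mathrm{Ind}_{\bar Q}^G(\pi_1\boxtimes\pi_2)$, where $\pi_1$ has the parameters $s_i$ for $i\in I$. Both $\pi_1$ and $\pi_2$ are irreducible. The $u_\lambda$-eigenline is spanned by the $J$-invariant function $\phi_\lambda$ supported on $\Omega_1$.

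By Lemma 2.1, $\lambda$ is $Q$-regular in the sense of [DJR]. By [DJR, Lemma 3.6], it is therefore a Shalika refinement in the sense of [BDW]. We scale $\phi_\lambda$ as in those papers. For $\mathfrak p\in S$ this means $\mathfrak s(\phi_\alpha)=\mathfrak s(\phi_\beta)=1$, where $\mathfrak s$ is the local Shalika functional.

We use the same vectors away from $p$, archimedean cocycles and periods for all tuples $\lambda$. These choices attach to each $\phi\in\pi_p=\bigotimes\pi_{\mathfrak p}$ a closed cuspidal $V^\vee$-valued $q$-form $\omega_\phi$, equivariantly for $G_p$.

Put $\phi_\lambda=\otimes\phi_{\lambda_{\mathfrak p}}$. The class of $\omega_{\phi_\lambda}$ lifts to an overconvergent eigenclass $\Phi_\lambda$ [BDW]. We view it as a $\overline{\mathbb Q}_p$-valued functional on $H_q^{\mathrm{BM}}(\mathcal Y(J),A)$, with $U_{\mathfrak p}$-eigenvalues $u_{\lambda_{\mathfrak p}}$. In our notation, the definition in [BDW, §§4–6] reads
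$$L_\lambda(\chi)=\Phi_\lambda\Big(\mathrm{cyc}_\chi\big(\otimes_{\mathfrak p}y_{\lambda_{\mathfrak p}}(\chi)\big)\Big).\tag{7}$$

To match the notations, put $g=\mathbf n(1)t^{m'}$. The summands of the test vector form one $H(\mathcal O_p)$-orbit, with stabiliser $H_p\cap gJg^{-1}$. By (6), the right side of (7) is $\prod u_{\lambda_{\mathfrak p}}^{-m'}$ times the integral of $\Phi_\lambda$ against $\chi_Hf_\chi$ over the cycle $h\mapsto hg$ of that level. This is the evaluation map of [BDW]. Their matrix $\xi$ satisfies $\xi t^{m'}J=gJ$. Different choices of $e$ and of signs multiply all the $L_\lambda$ by one unit of $\mathcal H_0(\mathbb Z_p^\times)$, which does not affect our results.

## 5. One functional for all refinements

For each small local refinement $\lambda$, define the $G$-map
$$\mathrm{pr}_\lambda:\mathcal I(V_{\mathfrak p})\to\pi_{\mathfrak p}\otimes V_{\mathfrak p},\qquad[g,f]\mapsto g\phi_\lambda\otimes f.$$
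It kills the image of $U-u_\lambda$. Form $\mathcal B_{\mathfrak p}$ from $(\pi_{\mathfrak p}\otimes V_{\mathfrak p})\oplus\bigoplus_\lambda\mathcal I(A_{\mathfrak p})$ by identifying each $x\in\mathcal I(V_{\mathfrak p})$ in the $\lambda$-th copy with $\mathrm{pr}_\lambda(x)$. Let $i_\lambda:\mathcal I(A_{\mathfrak p})\to\mathcal B_{\mathfrak p}$ be the structure maps.

The maps $i_\lambda\circ(U-u_\lambda)$ define a complex in degrees $1$ and $0$:
$$\mathcal K_{\mathfrak p}=\Big[\bigoplus_\lambda\mathcal I(A_{\mathfrak p}/V_{\mathfrak p})\longrightarrow\mathcal B_{\mathfrak p}\Big].$$
It contains $\pi_{\mathfrak p}\otimes V_{\mathfrak p}$ in degree $0$, with quotient
$$\bigoplus_\lambda\Big[\mathcal I(A_{\mathfrak p}/V_{\mathfrak p})\xrightarrow{U-u_\lambda}\mathcal I(A_{\mathfrak p}/V_{\mathfrak p})\Big].\tag{8}$$

Choose a closed complement of $V_{\mathfrak p}$ in $A_{\mathfrak p}$. Then all these spaces are direct sums of Banach spaces, and the inclusion of $\pi_{\mathfrak p}\otimes V_{\mathfrak p}$ splits non-equivariantly. All the maps, including the group actions, send each summand continuously into finitely many summands. We may therefore take completed tensor products summand by summand. Put $\mathcal K=\widehat\bigotimes\mathcal K_{\mathfrak p}$, with degree zero term $\mathcal B=\widehat\bigotimes\mathcal B_{\mathfrak p}$. For a tuple $\lambda$, put $i_\lambda=\otimes i_{\lambda_{\mathfrak p}}$.

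**Lemma 5.1.** *Let $K_p=J_{\mathfrak p}\times K'$, and let $B'$ be a Banach representation of $K'$ with invariant norm. If $\lambda$ is small at $\mathfrak p$, then $U_{\mathfrak p}-u_\lambda$ is bijective on $H_*^{\mathrm{BM}}(\mathcal Y(K_p),(A_{\mathfrak p}/V_{\mathfrak p})\widehat\otimes B')$.*

*Proof.* We use the argument of Ash and Stevens [AS]. Take coefficients in the unit ball. By Lemma 4.1, $U_{\mathfrak p}/u_\lambda=cU'$, where $|c|<1$ and $U'$ is an integral chain map. Transport $U'$ by a homotopy equivalence to the finite complex computing (5). The terms of that complex are $p$-adically complete, so $1-cU'$ is invertible on it. Now invert $p$. ∎

**Proposition 5.2.** *There is a linear map $\kappa:\mathbf H_q(\mathcal B)\to\overline{\mathbb Q}_p$ such that $\kappa\circ i_\lambda=\Phi_\lambda$ for all $2^d$ tuples $\lambda$.*

*Proof. Step 1: the classical functional.* Cusp forms and all their derivatives decrease rapidly. So $\omega_\phi$ extends smoothly by zero to the Borel–Serre boundary, and it represents the usual compactly supported class (see [Bo, §5]). Restrict it to $g_p=1$ and consider
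$$c\otimes\phi\otimes f\longmapsto\int_c\langle\omega_\phi,f\rangle\qquad\text{on } C_q\otimes\pi_p\otimes V.$$
This is $G(F)$-invariant, by automorphy and the equivariance of $\phi\mapsto\omega_\phi$. It kills boundaries by Stokes' theorem. Mapping the derived tensor product to the ordinary one, we obtain a functional $\kappa_0$ on $\mathbf H_q(\pi_p\otimes V)$. Its pull-back along $\otimes\mathrm{pr}_{\lambda_{\mathfrak p}}$ is the class of $\omega_{\phi_\lambda}$.

*Step 2: the map $\mathbf H_*(\pi_p\otimes V)\to\mathbf H_*(\mathcal K)$ is bijective.* The quotient $\mathcal K/(\pi_p\otimes V)$ has a finite filtration whose graded pieces are tensor products with at least one factor (8). It is thus built from cones of $U_{\mathfrak p}-u_\lambda$ on modules $\mathcal I(A_{\mathfrak p}/V_{\mathfrak p})\widehat\otimes\mathcal A'$. Here each factor of $\mathcal A'$ is either $\mathcal I(A_{\mathfrak p'}/V_{\mathfrak p'})$ or $\pi_{\mathfrak p'}\otimes V_{\mathfrak p'}$.

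Since $\pi_{\mathfrak p'}$ is smooth, $\pi_{\mathfrak p'}\otimes V_{\mathfrak p'}$ has a left resolution by direct sums of compact inductions of $V_{\mathfrak p'}$ from compact open subgroups. Tensor products with these factors are algebraic, so the resolutions stay exact. By (5), Lemma 5.1 and the spectral sequence of the resolution, each cone has $\mathbf H_*=0$.

Hence $\kappa_0$ extends to $\mathbf H_q(\mathcal K)$. Let $\kappa$ be its pull-back to $\mathbf H_q(\mathcal B)$.

*Step 3: comparison.* The map $i_\lambda\circ(U_{\mathfrak p}-u_{\lambda_{\mathfrak p}})$ factors through the differential of $\mathcal K$. So $\kappa\circ i_\lambda$ has the same $U_{\mathfrak p}$-eigenvalues as $\Phi_\lambda$. By Step 1, the two functionals agree on $H_q^{\mathrm{BM}}(\mathcal Y(J),V)$.

Consider coefficient modules $\widehat\bigotimes B_{\mathfrak p}$ with $B_{\mathfrak p}\in\{V_{\mathfrak p},A_{\mathfrak p},A_{\mathfrak p}/V_{\mathfrak p}\}$. The operator $\prod U_{\mathfrak p}$ is compact on the corresponding finite complexes. By Riesz theory, each homology group is the direct sum of a finite-dimensional generalised $(u_{\lambda_{\mathfrak p}})$-eigenspace and a complement killed by every functional with these eigenvalues. This decomposition is functorial, so it respects long exact sequences.

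By Lemma 5.1, the eigenspace vanishes if some $B_{\mathfrak p}$ is $A_{\mathfrak p}/V_{\mathfrak p}$. Changing one factor at a time, we find that $V\subset A$ induces an isomorphism on these eigenspaces. Hence $\kappa\circ i_\lambda=\Phi_\lambda$. ∎

## 6. A local relation between the two refinements

Fix $\mathfrak p\in S$ and omit it from the notation. Fix $z=x^j\chi_0\in\mathcal Z$ and put $m=m(z)$. Extend $\chi_0$ to $\mathbb Q_p^\times$ by $\chi_0(p)=1$. Let $H$ act on $\pi$ by
$$h*\phi=(\chi_0|\cdot|^j)(\det h_1/\det h_2)\,\eta(\det h_2)^{-1}\,h\phi.$$
Then $\phi\mapsto\phi\otimes f_j$ intertwines this action with the $*$-action for $\chi=z$ on $\pi\otimes V$.

The Friedberg–Jacquet integral
$$Z(\phi)=\int_{\mathrm{GL}_n(\mathbb Q_p)}\mathfrak s(\mathrm{diag}(g,1)\phi)\,\chi_0(\det g)|\det g|^{s}\,dg\ \Big|_{s=j}$$
is a $*$-invariant functional on $\pi$. Its continuation in $s$ is entire because $L(s,\pi\otimes\chi_0)=1$; see [FJ] or [DJR, Proposition 3.3]. By [DJR, Proposition 3.4], there is a constant $c\ne0$ such that
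$$Z(\mathbf n(1)t^m\phi)=c\,\mathfrak s(\phi)\qquad\text{for all }\phi\in\pi^J.\tag{9}$$

For $\lambda\in\{\alpha,\beta\}$, let $\pi^\circ_\lambda\subset\pi$ consist of the functions supported on $\Omega$ in the induced model of §4.4. Thus $\pi_\lambda^\circ\cong C_c^\infty(\mathrm{GL}_n(\mathbb Q_p),\pi_1\otimes\pi_2)$.

This space is spanned by the $g\phi_\lambda$ with $\Omega_g\subset\Omega$. Indeed, for $h\in H$ and large $m'$, the vector $\mathbf n(X)ht^{m'}\phi_\lambda$ is, up to scalar, the indicator function of a small lattice coset times the $h$-translate of the spherical vector. These translates span $\pi_1\otimes\pi_2$.

**Lemma 6.1.** *The kernel of $Z$ on $\pi_\alpha^\circ+\pi_\beta^\circ$ is spanned by the vectors $h*\phi-\phi$ with $h\in H$ and $\phi\in\pi_\alpha^\circ+\pi_\beta^\circ$.*

*Proof. Step 1: reduction.* As an $H$-module, $\pi_\lambda^\circ$ is compactly induced from the representation $\pi_1\otimes\pi_2$ of the diagonal $\mathrm{GL}_n$. Both groups are unimodular. So its invariant functionals correspond to $\mathrm{Hom}(\pi_1,\pi_2^\vee\otimes\eta)$, which has dimension at most one. By (9), $Z$ is non-zero on $\pi_\lambda^\circ$.

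It now suffices to find $\phi_0\in\pi_\alpha^\circ\cap\pi_\beta^\circ$ with $Z(\phi_0)\ne0$. Such a vector spans the coinvariants of both spaces, and hence those of their sum.

*Step 2: a common model.* Put $\rho=s_1\times\dots\times s_{n-1}$, $\tau=s_n\times s_{n+1}$ and $\rho'=s_{n+2}\times\dots\times s_{2n}$. View $\pi=\rho\times\tau\times\rho'$ as a space of sections over the flags $D_-\subset D_+$ of dimensions $n-1$ and $n+1$. These flags lie in $\mathbb Q_p^{2n}=\Lambda_1\oplus\Lambda_2$, the decomposition preserved by $H$.

The two models $s_n\times s_{n+1}$ and $s_{n+1}\times s_n$ of $\tau$ give, by induction in stages, the models of $\pi$ for $\alpha$ and $\beta$. In either model a vector is a section over the flags $D_-\subset D\subset D_+$ with $\dim D=n$. The set $\Omega$ is defined by $D\cap\Lambda_1=D\cap\Lambda_2=0$.

Let $\mathcal T\subset\pi$ consist of the sections supported on the open set where
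$$D_+=D_-\oplus l_1\oplus l_2,\qquad l_i=D_+\cap\Lambda_i.$$
On this set each $l_i$ is a line, and $D_-$ is the graph of an isomorphism between complements of the $l_i$ in the $\Lambda_i$. So the set is one $H$-orbit, with stabiliser $H'\cong\mathrm{GL}_{n-1}\times\mathrm{GL}_1\times\mathrm{GL}_1$.

*Step 3: $Z$ is non-zero on $\mathcal T$.* For $n=1$ we have $\mathcal T=\pi$, so let $n\ge2$. Use the model for $\alpha$, in which $\pi_1=\rho\times s_n$ and $\pi_2=s_{n+1}\times\rho'$.

Over $D=\{(x,-x)\}$, a choice of $D_-$ and $D_+$ amounts to a hyperplane and a line in $\mathbb Q_p^n$. The open condition of Step 2 says that the line is not in the hyperplane. By Frobenius reciprocity, we must show that the pairing on $\pi_1\otimes\pi_2$ corresponding to $Z$ is non-zero on sections supported on such pairs.

This pairing is a non-zero map $\rho\times s_n\to\pi_2^\vee\otimes\eta=s_n\times\rho$. Evaluate at the base line $l_0$. We obtain a non-zero map to $s_n\boxtimes\rho$ from the normalised Jacquet module of $\rho\times s_n$ for the stabiliser of $l_0$.

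Suppose the pairing vanished on the sections in question. Pairing with sections supported near $l_0$, we see that this map kills every section supported on hyperplanes not containing $l_0$. It therefore factors through the contribution of the closed orbit to the Jacquet module. By the geometric lemma [BZ, §2.12], $\mathrm{GL}_1$ acts there with generalised eigencharacters among $s_1,\dots,s_{n-1}$. None of these equals $s_n$, by Lemma 2.1. This is a contradiction.

*Step 4: conclusion.* The space $\mathcal T$ is compactly induced from a representation of $H'$ on $\rho\otimes\tau\otimes\rho'$. Consider the central subgroup $\mathbb Z_p^\times\subset H'$ that scales $l_1$. It acts only on $\tau$, through the torus of $\mathrm{GL}(D_+/D_-)$ preserving $l_1$ and $l_2$. The twisting character of the $*$-action restricts to $\chi_0$ on it.

Write $\mathcal T=\mathcal T_0\oplus\mathcal T_1$, where $\mathcal T_0$ is induced from the $\chi_0^{-1}$-eigenspace and $\mathcal T_1$ from the other eigenspaces. By Frobenius reciprocity, $Z$ kills $\mathcal T_1$. So $Z$ is non-zero on $\mathcal T_0$.

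In either principal series model of $\tau$, a $\chi_0^{-1}$-eigenvector vanishes at the two torus-fixed points $l_1,l_2$ of the projective line. This is because $\chi_0$ is ramified and the inducing characters are not. Every other point of that line gives a subspace $D$ in $\Omega$. Hence $\mathcal T_0\subset\pi_\alpha^\circ\cap\pi_\beta^\circ$, which provides $\phi_0$. ∎

**Proposition 6.2.** *Let $R=E[\epsilon]/(\epsilon^b)$ with $b\ge1$, and let $\chi(x)=z(x)\exp(\epsilon\log x)$. Put*
$$y=u_\alpha^m\,i_\alpha y_\alpha(\chi)-u_\beta^m\,i_\beta y_\beta(\chi)\in\mathcal B_{\mathfrak p}\otimes R.$$
*There are finitely many $h_l\in H$ and smooth $y_l\in\mathcal B_{\mathfrak p}\otimes R$ such that $y-\sum_l(h_l*y_l-y_l)$ is divisible by $\epsilon$.*

*Proof.* Modulo $\epsilon$, the function $f_\chi$ is $f_j$ times the locally constant function $(\chi_0|\cdot|^j)\circ\nu$. Suppose that $\Omega_g\subset\Omega$, that this factor is constant on $\Omega_g$, and that $f_\chi\in gA\otimes R$. By (4), the smooth vector $i_\lambda[g,f_\chi]$ then reduces to a non-zero multiple of $g\phi_\lambda\otimes f_j$.

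These $g\phi_\lambda$ still span $\pi_\lambda^\circ$, since the relation $U\phi_\lambda=u_\lambda\phi_\lambda$ lets us subdivide any $\Omega_g\subset\Omega$. Thus every element of $(\pi_\alpha^\circ+\pi_\beta^\circ)\otimes f_j$ lifts to a smooth vector of $\mathcal B_{\mathfrak p}\otimes R$.

Use the same relation to descend from level $m'$ to level $m$. We find that $y$ reduces to $\bar y\otimes f_j$, where
$$\bar y=\sum_{X\in\mathrm{GL}_n(\mathbb Z/p^m)}\chi_0(\det X)\,\mathbf n(X)t^m(\phi_\alpha-\phi_\beta)\ \in\ \pi_\alpha^\circ+\pi_\beta^\circ.$$
Each summand is the $*$-translate of $\mathbf n(1)t^m(\phi_\alpha-\phi_\beta)$ by $\mathrm{diag}(X,1)$. Since $\mathfrak s(\phi_\alpha)=\mathfrak s(\phi_\beta)$, (9) gives $Z(\bar y)=0$.

By Lemma 6.1, $\bar y=\sum_l(h_l*\phi_l-\phi_l)$ with $\phi_l\in\pi_\alpha^\circ+\pi_\beta^\circ$. Take for $y_l$ a smooth lift of $\phi_l\otimes f_j$. ∎

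## 7. Proofs of the main results

**Proof of Theorem D.** We may assume $S'\ne\emptyset$. Put $z=x^j\chi_0$, $R=E[\epsilon]/(\epsilon^{\#S'})$ and $\chi(x)=z(x)\exp(\epsilon\log x)$. A distribution vanishes to order at least $\#S'$ at $z$ exactly when its value at $\chi$ is zero.

By (7) and Proposition 5.2,
$$L_\lambda(\chi)=\kappa\Big(\mathrm{cyc}_\chi\big(\otimes_{\mathfrak p}\,i_{\lambda_{\mathfrak p}}y_{\lambda_{\mathfrak p}}(\chi)\big)\Big),$$
with the same $\kappa$ for all $\lambda$. Up to the constant $\prod_{\mathfrak p\in S'}\mu(t_{\mathfrak p})^m$, the combination in the theorem therefore takes the value $\kappa(\mathrm{cyc}_\chi(\otimes y_{\mathfrak p}))$ at $\chi$. Here every $y_{\mathfrak p}$ is smooth, and for $\mathfrak p\in S'$ it is the vector $y$ of Proposition 6.2.

By that proposition and (6), we can replace each $y_{\mathfrak p}$ with $\mathfrak p\in S'$ by a smooth vector divisible by $\epsilon$, without changing the cycle class. The resulting tensor is divisible by $\epsilon^{\#S'}=0$. So it is zero, and so is its cycle class. ∎

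**Proof of Theorem A.** By (2), (3) and the growth bound of [BDW], the family $(L_\lambda)$ satisfies condition 1 of Proposition 3.2. Since $a_{\mathfrak p}/b_{\mathfrak p}=\alpha_{\mathfrak p}/\beta_{\mathfrak p}$, Theorem D is condition 2. Applying the proposition on each disc gives existence and uniqueness.

Now suppose all $k_\sigma\ge2$. Then some critical $j$ satisfies $j+w/2\ge\frac12$. The twist $\pi\otimes|\det|^{-w/2}$ is unitary, so $L(j+\frac12,\pi\otimes\chi_0)\ne0$ for every $\chi_0$ by Jacquet–Shalika [JS]. By (1), the vector $(L^\bullet)$ is non-zero on each disc.

Replace each $M_{\mathfrak p}$ by $M_{\mathfrak p}P_{\mathfrak p}^{-1}$, with $P_{\mathfrak p}\in\mathrm{GL}_2(E)$. On each disc, each new $L^\bullet$ is the value of a non-zero multilinear map at one row of each $P_{\mathfrak p}$. Its vanishing is a proper Zariski closed condition on $(P_{\mathfrak p})$. There are finitely many such conditions, so a generic choice avoids them all. ∎

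**Proof of Corollary B.** If $g_{\mathfrak p}(n)=0$, then (2) gives $r(\alpha)=0$ and $r(\beta)\ge k_{\mathfrak p}$. So $\alpha$ is small and simple, and $\mathfrak p\notin S$.

Otherwise $F_{\mathfrak p}=\mathbb Q_p$ and $g_{\mathfrak p}(n-1)=0$. Then $0<r(\alpha)\le r(\beta)=k_{\mathfrak p}-r(\alpha)$, so both refinements are small. They are simple because $s_n\ne s_{n+1}$. Hence (H) holds and $\delta=0$. ∎

**Proof of Corollary C.** We follow Rockwood's argument. Write $\ell_{\mathfrak p}=\ell_{\mathfrak p}^+\ell_{\mathfrak p}^-$, where $\ell_{\mathfrak p}^+$ collects the factors vanishing at points with $m(z)$ odd. Both factors have order $k_{\mathfrak p}/2$ [Po]. Since $a_{\mathfrak p}=-b_{\mathfrak p}$, the matrix
$$M_{\mathfrak p}=\begin{pmatrix}\ell_{\mathfrak p}^+&\ell_{\mathfrak p}^-\\ \ell_{\mathfrak p}^+&-\ell_{\mathfrak p}^-\end{pmatrix}$$
is a logarithm matrix.

Let $z=x^j\chi_0$, with $j$ critical and $m(z)$ large. If $m(z)$ is even, then $L_{(\alpha_{\mathfrak p})}(z)$ is a non-zero multiple of $L^{\sharp\cdots\sharp}(z)$. If $m(z)$ is odd, it is a non-zero multiple of $L^{\flat\cdots\flat}(z)$.

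Taking $j$ as in the proof of Theorem A shows that these two bounded functions are non-zero on every disc. By Weierstrass preparation they have finitely many zeros. Formula (1) now gives the result for every critical $j$. ∎
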